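\documentclass{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ra}{\rightarrow}

\begin{document}

\title[An elementary comparison of cutoffs]{An elementary comparison of cutoffs between lazy and continuous time chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Saloff-Coste proved that a family of lazy Markov chains has a total variation cutoff exactly when the corresponding continuous time family has one. We derive their theorem from three explicit inequalities for a single chain, which need not be finite or reversible. The main one comes from evaluating the semigroup at complex times. A short additional argument recovers their comparison of cutoff windows.
\end{abstract}

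\maketitle

\section{Introduction}

Let $K$ be an irreducible transition matrix on a countable set $\Omega$, with stationary distribution $\pi$, and fix $\delta\in(0,1)$. The $\delta$-lazy walk and the continuous time chain built from $K$ have kernels
\[
 K_\delta=\delta I+(1-\delta)K,\qquad H_t=e^{-t(I-K)}.
\]
Writing $\|\cdot\|$ for the total variation norm, we measure their convergence by
\[
 d^{(\delta)}(m)=\sup_{x\in\Omega}\|K_\delta^m(x,\cdot)-\pi\|,\qquad
 d^{(c)}(t)=\sup_{x\in\Omega}\|H_t(x,\cdot)-\pi\|,
\]
and by the mixing times
\[
 T^{(\delta)}(\epsilon)=\inf\{m\ge0\,|\,d^{(\delta)}(m)\le\epsilon\},\qquad
 T^{(c)}(\epsilon)=\inf\{t\ge0\,|\,d^{(c)}(t)\le\epsilon\}.
\]

A sequence $\mathcal F=\{(\Omega_n,K_n,\pi_n)\,|\,n=1,2,\dots\}$ of such chains gives a family $\mathcal F_\delta$ of lazy walks and a family $\mathcal F_c$ of continuous time chains. A family with mixing times $T_n$ has a \emph{cutoff} if $T_n(\epsilon)/T_n(\eta)\ra1$ for all $\epsilon,\eta\in(0,1)$; it is understood that these times are finite for large $n$. It has a \emph{$(t_n,b_n)$ cutoff} if $b_n=o(t_n)$ and $|T_n(\epsilon)-t_n|=O(b_n)$ for every $\epsilon\in(0,1)$. The purpose of this note is to give a simple proof of the main theorem of Chen and Saloff-Coste \cite{CS13} and of its companion for windows.

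\begin{thm}[{\cite[Theorem 1.1]{CS13}}]\label{t-main}
Assume that $T_n^{(c)}(\epsilon_0)\ra\infty$ for some $\epsilon_0\in(0,1)$. Then $\mathcal F_\delta$ has a cutoff if and only if $\mathcal F_c$ has a cutoff, and in that case
\[
 \lim_{n\ra\infty}\frac{T_n^{(c)}(\epsilon)}{T_n^{(\delta)}(\epsilon)}=1-\delta,\quad\forall\epsilon\in(0,1).
\]
\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{CS13}}]\label{t-main2}
If $t_n\ra\infty$, then $\mathcal F_c$ has a $(t_n,b_n)$ cutoff if and only if $\mathcal F_\delta$ has a $(t_n/(1-\delta),b_n)$ cutoff.
\end{thm}

The semigroup is a Poisson average of powers of $K_\delta$, and the difficulty is to undo this average without losing a constant factor in time. The comparison in \cite[Theorem 20.3]{LP17} loses such a factor. In \cite{CS13}, the transition probabilities are rescaled in time, a limiting measure is extracted along a subsequence, Poisson and binomial averages are identified with Gaussian convolutions of its density by local limit estimates, and a Fourier uniqueness lemma finishes the proof. For finite reversible chains and $\delta=1/2$, Hermon and Peres \cite{HP17} gave a quantitative proof based on a coupling and Stein's maximal inequality. See \cite{CK17} for a version in the Hellinger distance and \cite{O26} for a recent application to non-reversible chains.

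We undo the average directly, by proving that every chain satisfies
\begin{equation}\label{eq-key}
 d^{(\delta)}(m)\le\frac2\delta\,\Big[d^{(c)}\big((1-\gamma)(1-\delta)m\big)\Big]^{\gamma\delta},
 \quad\forall m\ge1,\ \gamma\in(0,1).
\end{equation}
The idea is that $K_\delta^m$ is an integral of $H_z$ over the circle $|z|=(1-\delta)m$, and the factorization $H_z=H_sH_{z-s}$ carries a bound at one real time $s$ to this circle. The other two inequalities come from Chebyshev's inequality and from the ratio of consecutive binomial and Poisson weights. Thus the proof of Theorem \ref{t-main} uses no compactness argument, limit theorem, uniqueness theorem or maximal inequality.

We have not seen \eqref{eq-key}, or its variant in Proposition \ref{p-sharp}, elsewhere, but the tools are classical. Recovering a sequence from its Poisson transform by Cauchy's formula is the analytic de-Poissonization of Jacquet and Szpankowski \cite{JS98}. Proposition \ref{p-main}(1) is standard and appears in \cite{CS13,HP17}. Lemma \ref{l-ratio} is a form of the familiar contiguity of Poisson and binomial laws, and the product of rotations in Proposition \ref{p-sharp} is a device usually credited to Lindel\"of.

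Section \ref{s-complex} fixes notation and bounds the semigroup at complex times. Section \ref{s-comp} treats cutoff times, windows and prescribed initial distributions in turn, and ends with two computational lemmas. A reader interested only in Theorem \ref{t-main} may skip Subsections \ref{ss-window} and \ref{ss-initial}.

\section{Total variation at complex times}\label{s-complex}

From now on, $p=1-\delta$, and $s_n\sim t_n$ means $s_n/t_n\ra1$. For summable $\nu:\Omega\ra\mathbb C$, set $\|\nu\|=\frac12\sum_y|\nu(y)|$. Right multiplication by a stochastic matrix does not increase this norm, so $d^{(\delta)}$ and $d^{(c)}$ are non-increasing. For $z\in\mathbb C$, the series $H_z=e^{-z}\sum_{k\ge0}z^kK^k/k!$ converges in operator norm, with $H_{z+w}=H_zH_w$ and $\pi H_z=\pi$. Since $p(I-K)=I-K_\delta$, we also have
\begin{equation}\label{eq-gen}
 H_{pz}=e^{-z}\sum_{j=0}^\infty\frac{z^j}{j!}K_\delta^j.
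\end{equation}

\begin{lem}\label{l-complex}
For $0\le s<t$ and $z\in\mathbb C$,
\begin{equation}\label{eq-complex}
 \|\nu H_z\|\le\|\nu H_s\|\exp\left\{\frac{|z-t|^2}{2(t-s)}\right\}.
\end{equation}
In particular, for $\gamma\in(0,1]$ and $\theta\in\mathbb R$,
\begin{equation}\label{eq-circle}
 \|\nu H_{te^{i\theta}}\|\le\|\nu H_{(1-\gamma)t}\|\,e^{t(1-\cos\theta)/\gamma}.
\end{equation}
\end{lem}

\begin{proof}
Put $w=z-s$ and $r=t-s$. The series for $H_w$ gives
\[
 \|\nu H_z\|=\|\nu H_sH_w\|\le\|\nu H_s\|\,e^{|w|-\operatorname{Re}w},
\]
and $|w-r|^2-2r(|w|-\operatorname{Re}w)=(|w|-r)^2\ge0$. This proves \eqref{eq-complex}. For \eqref{eq-circle}, take $s=(1-\gamma)t$ and note that $|te^{i\theta}-t|^2=2t^2(1-\cos\theta)$.
\end{proof}

\section{Comparisons of cutoffs}\label{s-comp}

Each inequality between distances below is proved for one initial distribution $\mu$. We write $\nu=\mu-\pi$, so that $\|\nu\|\le1$ and the distances to stationarity are $\|\nu K_\delta^m\|$ and $\|\nu H_t\|$. The stated inequality then follows by taking the supremum over point masses $\mu$.

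\subsection{Cutoff times}\label{ss-time}

Theorem \ref{t-main} rests on the following proposition.

\begin{prop}\label{p-main}
Let $m\ge0$ be an integer.
\begin{itemize}
\item[(1)] If $s>0$, then $d^{(c)}(p(m+s))\le d^{(\delta)}(m)+(m+s)/s^2$.
\item[(2)] If $m\ge1$ and $\gamma\in(0,1)$, then $d^{(\delta)}(m)\le\frac2\delta\,[d^{(c)}((1-\gamma)pm)]^{\gamma\delta}$.
\item[(3)] If $M\ge1$ and $m\ge4M^2/\delta^2$, then
\[
 1-d^{(c)}(pm)\le e^{4M^2/\delta}\big(1-d^{(\delta)}(m)\big)+M^{-2}.
\]
\end{itemize}
\end{prop}

\begin{proof}
For (1), let $N$ be Poisson with mean $m+s$. By \eqref{eq-gen} and monotonicity, $\|\nu H_{p(m+s)}\|\le\|\nu K_\delta^m\|+\mathbb P(N<m)$. Now apply Chebyshev's inequality.

For (2), take $t=pm$ in \eqref{eq-circle} and apply Lemma \ref{l-depo} with $a=\|\nu H_{(1-\gamma)t}\|$ and $\kappa=1/\gamma$.

For (3), let $u_k$ be the binomial $(m,p)$ weights and $v_k$ the Poisson weights with mean $pm$, so that $K_\delta^m=\sum_ku_kK^k$ and $H_{pm}=\sum_kv_kK^k$. Use Lemma \ref{l-ratio} for the terms with $|k-pm|\le M\sqrt m$ and Chebyshev's inequality for the others. This gives
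\[
 \mu H_{pm}(A)\le e^{4M^2/\delta}\mu K_\delta^m(A)+M^{-2},\quad\forall A\subset\Omega.
\]
Add $\pi(A^c)$ to both sides and minimize over $A$, recalling that every probability $\rho$ satisfies $1-\|\rho-\pi\|=\inf_A\{\rho(A)+\pi(A^c)\}$.
\end{proof}

In terms of mixing times, the proposition reads as follows.

\begin{cor}\label{c-main}
Let $\epsilon,\gamma\in(0,1)$. In each statement, the constants $\eta$ and $C$ do not depend on the chain.
\begin{itemize}
\item[(1)] For every $\eta\in(\epsilon,1)$ there is $C$ such that
\[
 T^{(c)}(\eta)\le pT^{(\delta)}(\epsilon)+C\Big(\sqrt{T^{(\delta)}(\epsilon)}+1\Big).
\]
\item[(2)] There is $\eta\in(0,1)$ such that $(1-\gamma)pT^{(\delta)}(\epsilon)\le T^{(c)}(\eta)+1$.
\item[(3)] There are $\eta\in(0,1)$ and $C$ such that $pT^{(\delta)}(\eta)\le T^{(c)}(\epsilon)+C$.
\end{itemize}
\end{cor}

\begin{proof}
We may assume that the right sides are finite, and we apply the matching part of Proposition \ref{p-main}. In (1), take $m=T^{(\delta)}(\epsilon)$, $C=2/(\eta-\epsilon)$ and $s=C(\sqrt m+1)$, so that $(m+s)/s^2\le\eta-\epsilon$. In (2), take $\eta=(\epsilon\delta/2)^{1/(\gamma\delta)}$ and the least $m$ with $(1-\gamma)pm>T^{(c)}(\eta)$; then $d^{(\delta)}(m)\le\epsilon$. In (3), take $M^2=2/(1-\epsilon)$ and the least $m\ge4M^2/\delta^2$ with $pm>T^{(c)}(\epsilon)$; then $d^{(\delta)}(m)\le\eta:=1-M^{-2}e^{-4M^2/\delta}$.
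\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
Suppose that $\mathcal F_c$ has a cutoff. With $t_n=T_n^{(c)}(\epsilon_0)\ra\infty$, we have $T_n^{(c)}(\eta)\sim t_n$ for all $\eta$. Fix $\epsilon\in(0,1)$. Since $\gamma$ is arbitrary, Corollary \ref{c-main}(2) gives $\limsup_n pT_n^{(\delta)}(\epsilon)/t_n\le1$. The error term in Corollary \ref{c-main}(1) is therefore $o(t_n)$, and that inequality gives $\liminf_n pT_n^{(\delta)}(\epsilon)/t_n\ge1$. Hence $pT_n^{(\delta)}(\epsilon)\sim t_n$ for every $\epsilon$, which proves both the cutoff of $\mathcal F_\delta$ and the stated limit.

Conversely, suppose that $\mathcal F_\delta$ has a cutoff. By Corollary \ref{c-main}(1), the sequence $m_n=T_n^{(\delta)}(\epsilon_0/2)$ tends to infinity, and by assumption $T_n^{(\delta)}(\eta)\sim m_n$ for all $\eta$. Parts (1) and (3) of the corollary now bound $T_n^{(c)}(\epsilon)$ above and below by $(1+o(1))pm_n$ for every $\epsilon$. So $\mathcal F_c$ has a cutoff.
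\end{proof}

\subsection{Cutoff windows}\label{ss-window}

Theorem \ref{t-main2} needs two more facts. The first removes the parameter $\gamma$.

\begin{prop}\label{p-sharp}
For $m\ge1$, one has $d^{(\delta)}(m)\le\frac2\delta\,[d^{(c)}(pm)]^{\delta/104}$. Consequently, Corollary \ref{c-main}\textnormal{(2)} also holds with $\gamma=0$.
\end{prop}

\begin{proof}
Put $t=pm$. For $f:\Omega\ra\mathbb C$ with $|f|\le1/2$, consider the entire function $G(w)=\sum_y(\nu H_{t+w^2})(y)f(y)$. By monotonicity and by \eqref{eq-complex} with $s=0$,
\[
 |G(w)|\le\|\nu H_t\|,\quad\forall w\in\mathbb R,\qquad
 |G(w)|\le e^{|w|^4/(2t)},\quad\forall w\in\mathbb C.
\]
Given $\theta$, choose $w_0$ with $t+w_0^2=te^{i\theta}$, so that $|w_0|^4=2t^2(1-\cos\theta)$. We claim that
\[
 |G(w_0)|^4\le\|\nu H_t\|\,e^{102t(1-\cos\theta)}.
\]
This is clear for real $w_0$. Otherwise, let $Q$ be the square with center $w_0$ and one side on the real axis. On $Q$ we have $|w|^4\le(1+\sqrt2)^4|w_0|^4\le34|w_0|^4$, so $|G|\le e^{34t(1-\cos\theta)}$. If $w\in\partial Q$, then the four points $w_0+i^j(w-w_0)$, $0\le j\le3$, lie on $\partial Q$ and one of them is real. The maximum modulus principle, applied to $\prod_{j=0}^3G(w_0+i^j(w-w_0))$, proves the claim.

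The supremum of $|G(w_0)|$ over $f$ is $\|\nu H_{te^{i\theta}}\|$. So Lemma \ref{l-depo} applies with $a=\|\nu H_t\|^{1/4}$ and $\kappa=26$, and gives the inequality. The last assertion follows as in Corollary \ref{c-main}(2), with $\eta=(\epsilon\delta/2)^{104/\delta}$.
\end{proof}

The second fact is the lower bound on windows from \cite[Theorem 3.4]{CS13}.

\begin{lem}\label{l-window}
If $t_n\ra\infty$ and $\mathcal F_c$ or $\mathcal F_\delta$ has a $(t_n,b_n)$ cutoff, then $\sqrt{t_n}=O(b_n)$.
\end{lem}

\begin{proof}
The derivative in $t$ of the Poisson weight $e^{-t}t^k/k!$ is $(k-t)/t$ times that weight, so it has $\ell^1$ norm at most $t^{-1/2}$. The binomial $(m-1,p)$ law has density $1+(pm-k)/(\delta m)$ with respect to the binomial $(m,p)$ law, so their $\ell^1$ distance is at most $(\delta m)^{-1/2}$. Both bounds follow from the variances by the Cauchy--Schwarz inequality. As $H_t$ and $K_\delta^m$ are the corresponding mixtures of powers of $K$, each of $d=d^{(c)}$ and $d=d^{(\delta)}$ satisfies
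\[
 d(s)-d(s')\le(s'-s)/\sqrt{\delta s},\quad\forall\, 0<s<s',
\]
where the times are integers in the lazy case. For the $n$th chain with $n$ large, take $s=T_n(3/4)-1\sim t_n$ and $s'=T_n(1/4)+1$. The left side is at least $1/2$, while $s'-s=O(b_n)+2$. Since $t_n\ra\infty$, this forces $\sqrt{t_n}=O(b_n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main2}]
Under either hypothesis, Lemma \ref{l-window} gives $\sqrt{t_n}+1=O(b_n)$. If $\mathcal F_c$ has a $(t_n,b_n)$ cutoff, then $pT_n^{(\delta)}(\epsilon)\le t_n+O(b_n)$ by Corollary \ref{c-main}(2) with $\gamma=0$. In particular $T_n^{(\delta)}(\epsilon)=O(t_n)$, and Corollary \ref{c-main}(1) gives $pT_n^{(\delta)}(\epsilon)\ge t_n-O(b_n)$. If $\mathcal F_\delta$ has a $(t_n/p,b_n)$ cutoff, then parts (1) and (3) of the corollary give $|T_n^{(c)}(\epsilon)-t_n|=O(b_n)$.
\end{proof}

\subsection{Prescribed initial distributions}\label{ss-initial}

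Suppose that the $n$th chain starts from a given law $\mu_n$, and define its mixing times through $\|\mu_nK_{n,\delta}^m-\pi_n\|$ and $\|\mu_nH_{n,t}-\pi_n\|$. All our estimates hold for each initial law separately, with the same constants. Hence Theorems \ref{t-main} and \ref{t-main2} hold in this setting too, with the same proofs; compare \cite[Section 3.3]{CS13}.

\subsection{Proofs of two lemmas}\label{ss-proofs}

It remains to prove the two computations used above. The first recovers the lazy walk from the semigroup on a circle.

\begin{lem}\label{l-depo}
Let $\|\nu\|\le1$, $m\ge1$, $t=pm$, $a\ge0$ and $\kappa\ge1$. If
\[
 \|\nu H_{te^{i\theta}}\|\le a\,e^{\kappa t(1-\cos\theta)},\quad\forall\theta\in\mathbb R,
\]
then $\|\nu K_\delta^m\|\le\frac2\delta\,a^{\delta/\kappa}$.
\end{lem}

\begin{proof}
By \eqref{eq-circle} with $\gamma=1$, we also have $\|\nu H_{te^{i\theta}}\|\le e^{t(1-\cos\theta)}$. The geometric mean of the assumed bound and this one, with weights $\delta/\kappa$ and $1-\delta/\kappa$, gives
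\[
 \|\nu H_{te^{i\theta}}\|\le a^{\delta/\kappa}e^{(1+\delta)t(1-\cos\theta)}=a^{\delta/\kappa}e^{(1-\delta^2)m(1-\cos\theta)}.
\]
In the rest of this proof $\pi$ is the number. Put $z=me^{i\theta}$ in \eqref{eq-gen}, multiply by $e^{z-im\theta}$ and integrate term by term, to obtain
\[
 \nu K_\delta^m=\frac{m!}{2\pi m^m}\int_{-\pi}^{\pi}e^{me^{i\theta}-im\theta}\,\nu H_{te^{i\theta}}\,d\theta.
\]
The scalar factor in the integrand has modulus $e^me^{-m(1-\cos\theta)}$. Using $m!\le e\sqrt m\,(m/e)^m$ and $1-\cos\theta\ge2\theta^2/\pi^2$ for $|\theta|\le\pi$, we conclude that
\[
 \|\nu K_\delta^m\|\le a^{\delta/\kappa}\,\frac{e\sqrt m}{2\pi}\int_{-\infty}^{\infty}e^{-2\delta^2m\theta^2/\pi^2}\,d\theta
 =\frac{e\sqrt{\pi/8}}{\delta}\,a^{\delta/\kappa}\le\frac2\delta\,a^{\delta/\kappa}.\qedhere
\]
\end{proof}

The second compares Poisson and binomial weights near their common mean.

\begin{lem}\label{l-ratio}
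Let $M\ge1$, $m\ge4M^2/\delta^2$ and $t=pm$. Set $u_k=\binom mkp^k\delta^{m-k}$ and $v_k=e^{-t}t^k/k!$ for $k\ge0$. Then $v_k\le e^{4M^2/\delta}u_k$ whenever $|k-t|\le M\sqrt m$.
\end{lem}

\begin{proof}
The ratios $r_j=u_j/v_j$ vanish for $j>m$ and satisfy
\[
 \frac{r_{j+1}}{r_j}=\frac{m-j}{\delta m}=1+\frac{t-j}{\delta m},\quad\forall\,0\le j\le m.
\]
So $r_j$ is largest at $j=\lceil t\rceil$, and $r_{\lceil t\rceil}\ge1$ because $\sum_jr_jv_j=\sum_jv_j=1$. If $|k-t|\le M\sqrt m$, then $k<m$, and we pass from $r_{\lceil t\rceil}$ to $r_k$ in at most $2M\sqrt m$ steps. Each step multiplies or divides by some $1+x$ with $|x|\le M/(\delta\sqrt m)\le1/2$. Since $|\log(1+x)|\le2|x|$ in this range, $\log r_k\ge-4M^2/\delta$.
\end{proof}

\end{document}
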